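# Equivariant excisive approximation from one diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dotto's theorem that every homotopy functor between $G$-model categories has a universal $J$-excisive approximation, given by his explicit formula. One contraction of a poset replaces the theory of strongly cocartesian equivariant cubes. One diagram then gives both halves of the theorem: its rows give excision, and its columns give universality. The same lemmas prove Dotto's comparison theorem for the limits of equivariant Taylor towers, without his hypothesis on fixed points.

## 1. Statements and previous work

Let $G$ be a finite group, and let $\mathcal C,\mathcal D$ be $G$-model categories as in [Do, §1.1]. In particular, the categories $\mathcal C^H,\mathcal D^H$ of $H$-objects have model structures for all $H\le G$.

An *$H$-diagram* on a poset with $H$-action is a functor $X$ with compatible maps $h\colon X_a\to X_{ha}$. A map of $H$-diagrams is an *equivalence* if it is an $H_a$-equivalence at each $a$, where $H_a$ is the stabilizer.

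A *homotopy functor* is a functor $F\colon\mathcal C\to\mathcal D^G$ whose extensions $\mathcal C^H\to\mathcal D^H$, defined by the diagonal action, preserve equivalences between cofibrant objects. It acts vertexwise on $H$-diagrams. As usual, everything is derived. Thus diagrams in $\mathcal C$ are taken vertexwise cofibrant, and a map of homotopy functors is an equivalence if it is one on cofibrant $H$-objects for all $H$. We write $[F,E]$ for the maps after equivalences have been inverted. The appendix specifies the replacements.

A *complex* $(I,K)$ is a finite $G$-set $I$ with a $G$-invariant family $K$ of subsets that contains $\emptyset$ and is closed under taking subsets. An *$H$-cube* is an $H$-diagram $X$ on the poset of subsets of $I$. It is

- *$K$-cocartesian* if $\operatorname{hocolim}_{V\subsetneq W}X_V\to X_W$ is an $H_W$-equivalence for every $W\notin K$;
- *cartesian* if $X_\emptyset\to\operatorname{holim}_{U\ne\emptyset}X_U$ is an $H$-equivalence.

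A homotopy functor is *$K$-excisive* if it sends $K$-cocartesian $H$-cubes to cartesian ones for all $H\le G$.

Put $K_W=\{S\in K:S\subseteq W\}$. For a cube $X$, define
$$(LX)_W=\operatorname*{hocolim}_{S\in K_W}X_S,$$
with its natural map $\varepsilon\colon LX\to X$. For an object $c$, let $c^\circ$ be the cube with value $c$ at $\emptyset$ and the terminal object elsewhere. Put $\Lambda c=Lc^\circ$, so that $\Lambda_\emptyset c=c$. Define
$$TF(c)=\operatorname*{holim}_{V\ne\emptyset}F(\Lambda_Vc),\qquad PF=\operatorname{hocolim}\big(F\xrightarrow{t_F}TF\xrightarrow{t_{TF}}T^2F\to\cdots\big),$$
where $t_F$ is the canonical map. Let $p_F\colon F\to PF$ be the map to the colimit.

**Theorem A.** *The functor $PF$ is $K$-excisive. For every $K$-excisive $E$, composition with $p_F$ is a bijection $[PF,E]\to[F,E]$.*

Given a finite $G$-set $J$, take $I=J_+$. Let $K$ consist of the subsets of $\{+\}$ and the proper subsets of $o_+$ for the orbits $o\subseteq J$. Then $K$-cocartesian means "$G$-strongly cocartesian", $K$-excisive means "$J$-excisive", and $P$ is Dotto's $P_J$. So Theorem A contains his approximation theorem [Do, Theorem 2.20], the first main result of that paper, including the formula.

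**Theorem B.** *Let $J'_\bullet\to J_\bullet$ be a map of strictly increasing sequences of finite $G$-sets, bijective on orbits at each stage. For every homotopy functor $F$, the induced map*
$$\operatorname*{holim}_nP_{J_n}F\longrightarrow\operatorname*{holim}_nP_{J'_n}F$$
*is an equivalence. In particular, every such tower has the same limit as the ordinary Goodwillie tower.*

Dotto proves this for functors on pointed spaces that commute with fixed points [Do, Theorem 2.38].

### Previous proofs

The classical approximation theorem is Goodwillie's [Go, Theorem 1.8]. Rezk [Re] shortened the excision half. Universality is a separate argument in [Go], which uses the symmetry of iterated joins to interchange $P$ and $T$.

Dotto adapts Rezk's proof. For this he establishes a cancellation result for cubes of cubes, an induction on faces, an orbitwise pushout decomposition and a covering lemma [Do, 2.5–2.9, A.2]. He combines these in a case analysis, and refers to Goodwillie for universality.

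The most streamlined equivariant treatment I know is that of Hilman and Linskens [HL, Theorem A]. They develop a theory of complementable posets and their faces, and use it to generalize the steps of Goodwillie and Rezk. They work with parametrised $\infty$-categories over any base; I stay in Dotto's setting.

Without group actions, Stoll [St] constructs approximations for general shapes and compares their limit with that of the Taylor tower. A different non-equivariant approach, using Day convolution and connectivity estimates, appears in [ABFJ].

### What is new

1. Every fact we need about $K$-cocartesian cubes follows from the contraction (1) below. No theory of faces or complements, orbit decomposition or covering lemma is required.
2. Universality comes from the same diagram as excision. We do not need joins to commute with each other or with colimits.
3. $J'$-excision implies $J$-excision whenever $J'$ has fewer orbits than $J$, whatever the orbit types. This gives Theorem B without Dotto's fixed-point retractions or his change-of-group theorem.

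The two-variable diagram $M$ in §4 is Rezk's idea, in the form used by Dotto. The interleaving principle (F4) and the last formal step in §4 are as in [Go]. Comparing $Tt$ with $tT$ is suggested by Kelly's well-pointed endofunctors [Ke]. No result of [Do], [HL] or [St] is used.

## 2. Standard facts

We use three general facts about equivariant homotopy limits and colimits, due to Dotto and Moi. Restriction to a subgroup preserves equivalences and commutes with these constructions.

**(F1) Cofinality** [DM, 2.25]. Let $\pi\colon A\to B$ be a map of $H$-posets. If $\{a:b\le\pi(a)\}$ is $H_b$-contractible for every $b$, then $\operatorname{hocolim}_A\pi^*X\to\operatorname{hocolim}_BX$ is an equivalence. The dual holds for homotopy limits, using $\{a:\pi(a)\le b\}$. In particular, a largest element computes the homotopy colimit, and a smallest element computes the homotopy limit.

**(F2) Fubini** [DM, 2.26]. Let $(B_a)_{a\in A}$ be an increasing family of subposets of $B$ with $hB_a=B_{ha}$. Then
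$$\operatorname*{hocolim}_{a\in A}\ \operatorname*{hocolim}_{b\in B_a}X_b\ \simeq\ \operatorname*{hocolim}_{\{(a,b)\,:\,b\in B_a\}}X_b,$$
compatibly with the maps to $\operatorname{hocolim}_BX$. We also use that homotopy limits commute with each other.

**(F3)** [DM, A.8]. In $\mathcal D$, homotopy limits over finite $H$-posets commute with sequential homotopy colimits. This is the role of Dotto's presentability assumption. It also holds for topological spaces.

We need one more observation, about ordinary model categories. A *map of arrows* is a commutative square.

**(F4) Interleaving.** Let $f_0\to f_1\to\cdots$ be a sequence of arrows. Suppose each transition factors, in the homotopy category of arrows, through an arrow $e_k$ that is an equivalence. Then $\operatorname{hocolim}f_k$ is an equivalence. The dual holds for towers.

Indeed, represent $f_0\to e_0\to f_1\to e_1\to\cdots$ by actual maps between fibrant-cofibrant arrows. Up to equivalence, a telescope depends only on the homotopy classes of its maps. The even and odd subsequences therefore give $\operatorname{hocolim}f_k\simeq\operatorname{hocolim}e_k$.

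## 3. Two lemmas on cubes

Let $(I,K)$ and $(I',K')$ be complexes for a subgroup $H$. Take an $H$-invariant subset $U\subseteq I$ and subsets $A_v\subseteq I$, for $v\in I'$, with $hA_v=A_{hv}$. For $V\subseteq I'$, put
$$A_V=\bigcup_{v\in V}A_v,\qquad q(V)=U\cup A_V.$$
Consider the condition
$$S':=\{v\in I':A_v\cap S\ne\emptyset\}\ \text{ lies in }K'\text{ for every }S\in K.\tag{$*$}$$
For Theorem A we only need $I'\subseteq I$ and $A_v=\{v\}$, in which case $S'=S\cap I'$.

**Lemma 1.** *Assume $(*)$. For every $H$-cube $X$ and every $W\subseteq I'$, the map*
$$\operatorname*{hocolim}_{V\in K'_W}(LX)_{q(V)}\longrightarrow(LX)_{q(W)}$$
*is an $H_W$-equivalence.*

*Proof.* By (F2), this is the map induced by the projection
$$\{(V,R):V\in K'_W,\ R\in K_{q(V)}\}\longrightarrow K_{q(W)},\qquad (V,R)\mapsto R.$$
Fix $S\in K_{q(W)}$. The poset of pairs with $S\subseteq R$ is contracted by
$$(V,R)\ \ge\ (V\cap S',\,S)\ \le\ (W\cap S',\,S).\tag{1}$$
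The last two pairs lie in this poset because $S'\in K'$, and because $S\subseteq q(V)$ implies $S\subseteq q(V\cap S')$ for any $V\subseteq I'$. The contraction is equivariant for $H_W\cap H_S$, so (F1) applies. ∎

**Corollary 2.**

(a) *$LX$ is always $K$-cocartesian. A cube $X$ is $K$-cocartesian if and only if $\varepsilon\colon LX\to X$ is an equivalence.*

(b) *If $X$ is $K$-cocartesian and $(*)$ holds, then $q^*X$ is $K'$-cocartesian. In particular, for any $U\subseteq I$, the $H_U$-cube $V\mapsto X_{U\cup V}$ is $K$-cocartesian.*

*Proof.* (a) Given $W\notin K$, apply Lemma 1 for the group $H_W$, with $I'=W$, with $K'$ its proper subsets, and with $q$ the inclusion. Condition $(*)$ holds because $S\cap W$ lies in $K$ and so differs from $W$. Thus $LX$ is $K$-cocartesian.

The map $\varepsilon$ is an equivalence at each $W\in K$, since $W$ is then the largest element of $K_W$. If $X$ is also $K$-cocartesian, induction on $|W|$ shows that $\varepsilon$ is an equivalence everywhere.

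(b) Lemma 1 says that $q^*LX$ satisfies the criterion in (a) for $K'$, and $q^*LX\simeq q^*X$. ∎

**Lemma 3.** *For any $H$-cube $Z$ and any nonempty $U\subseteq I$, the $H_U$-cube $V\mapsto Z_{U\cup V}$ is cartesian.*

*Proof.* For $W\supseteq U$, the poset $\{V\ne\emptyset:U\cup V\subseteq W\}$ has largest element $W$. By (F1), both maps
$$Z_U\longrightarrow\operatorname*{holim}_{W\supseteq U}Z_W\longrightarrow\operatorname*{holim}_{V\ne\emptyset}Z_{U\cup V}$$
are equivalences. ∎

## 4. Proof of Theorem A

Let $X$ be a $K$-cocartesian $H$-cube, and put
$$M(U,V)=L(X_{U\cup-})_V=\operatorname*{hocolim}_{S\in K_V}X_{U\cup S}.$$
There are maps of $H$-diagrams in the two variables $(U,V)$,
$$X_{U\cup V}\xleftarrow{\ \varepsilon\ }M(U,V)\xrightarrow{\ \theta\ }\Lambda_V(X_U).$$
Here $\theta$ is $L$ applied to the unique map of cubes $X_{U\cup-}\to(X_U)^\circ$ that is the identity at $\emptyset$. Both maps are the identity of $X_U$ when $V=\emptyset$. By Corollary 2, $\varepsilon$ is an equivalence.

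Apply $F$ and take homotopy limits over nonempty $U$ and $V$. This gives a commutative diagram
$$\begin{array}{ccc}
F(X_\emptyset)&\xrightarrow{\ g_F\ }&\operatorname{holim}_UF(X_U)\\[2pt]
\big\downarrow{\scriptstyle a}&&\big\downarrow{\scriptstyle b}\\[2pt]
\operatorname{holim}_VFM(\emptyset,V)&\xrightarrow{\ d\ }&\operatorname{holim}_{U,V}FM(U,V)\\[2pt]
\big\downarrow{\scriptstyle\theta_0}&&\big\downarrow{\scriptstyle\theta_1}\\[2pt]
TF(X_\emptyset)&\xrightarrow{\ g_{TF}\ }&\operatorname{holim}_UTF(X_U)
\end{array}\tag{2}$$
whose vertical composites are induced by $t_F$. Since $FM(U,V)\simeq F(X_{U\cup V})$, Lemma 3 shows that fixing either variable at a nonempty set gives a cartesian cube in the other. Hence **$b$ and $d$ are equivalences**.

### The rows give excision

The map of arrows $g_F\to g_{TF}$ factors through the equivalence $d$. The same holds with $T^kF$ in place of $F$. By (F4), $\operatorname{hocolim}_kg_{T^kF}$ is an equivalence, and by (F3) this arrow is $g_{PF}$. Thus $PF(X)$ is cartesian, and $PF$ is $K$-excisive.

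### The columns give universality

Take $X=\Lambda c$, which is $K$-cocartesian by Corollary 2(a). The map $\Lambda c\to c^\circ$ is an equivalence at every $S\in K$. So $L$ sends it to an equivalence, and $\theta_0$ is an equivalence too. As $c$ varies, (2) becomes a diagram of homotopy functors
$$\begin{array}{ccc}
F&\xrightarrow{\ t_F\ }&TF\\[2pt]
\big\downarrow{\scriptstyle a}&&{\scriptstyle\simeq}\big\downarrow{\scriptstyle b}\\[2pt]
\bullet&\xrightarrow[\simeq]{\ d\ }&\bullet\\[2pt]
{\scriptstyle\simeq}\big\downarrow{\scriptstyle\theta_0}&&\big\downarrow{\scriptstyle\theta_1}\\[2pt]
TF&\xrightarrow{\ t_{TF}\ }&T^2F
\end{array}$$
with columns $\theta_0a=t_F$ and $\theta_1b=Tt_F$. We read off two facts.

(i) The arrows $Tt_F$ and $t_{TF}$ are equivalent, since both are equivalent to $\theta_1$.

(ii) The map of arrows $t\colon t_F\to Tt_F$ factors in the homotopy category through the equivalence $b$, as
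$$t_F=\theta_0a\ \xleftarrow{\ \simeq\ }\ a\longrightarrow b\longrightarrow\theta_1b=Tt_F.$$

By definition, $P(t_F)$ is the homotopy colimit of the sequence of arrows
$$t_F\xrightarrow{\ t\ }Tt_F\xrightarrow{\ t\ }T^2t_F\xrightarrow{\ t\ }\cdots.$$
Since $T$ preserves equivalences, (i) gives $T^kt_F\simeq t_{T^kF}$ by induction. By naturality of $t$, the transition out of $T^kt_F$ is then equivalent to the map in (ii) for the functor $T^kF$. Applying (F4) at each $H$-object shows that $P(t_F)$ is an equivalence, for every $F$.

By (F3), $P$ commutes with sequential homotopy colimits. So $P(p_F)$ is the map $PF\to\operatorname{hocolim}_kPT^kF$. All the transitions $P(t_{T^kF})$ are equivalences, hence so is $P(p_F)$.

Finally, let $E$ be $K$-excisive. Then $t_E$ is an equivalence, because $\Lambda c$ is $K$-cocartesian. Inductively so is each $t_{T^kE}$, and hence so is $p_E$. Every $f\in[F,E]$ therefore factors as
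$$f=p_E^{-1}\circ Pf\circ p_F.$$
If $u\in[PF,E]$ satisfies $u\circ p_F=f$, then
$$u=p_E^{-1}\circ Pu\circ p_{PF}=p_E^{-1}\circ Pf\circ P(p_F)^{-1}\circ p_{PF},$$
so the factorization is unique. This proves Theorem A. ∎

## 5. Proof of Theorem B

**Proposition 4.** *Let $(I,K)$ and $(I',K')$ be complexes. Suppose there is a $G$-equivariant family of nonempty subsets $A_v\subseteq I$, for $v\in I'$, satisfying $(*)$. Then every $K'$-excisive functor is $K$-excisive.*

*Proof.* Let $F$ be $K'$-excisive and let $X$ be a $K$-cocartesian $H$-cube. With limits over nonempty $U\subseteq I$ and $V\subseteq I'$, consider
$$\begin{array}{ccc}
F(X_\emptyset)&\longrightarrow&\operatorname{holim}_UF(X_U)\\
\big\downarrow&&\big\downarrow\\
\operatorname{holim}_VF(X_{A_V})&\longrightarrow&\operatorname{holim}_{U,V}F(X_{U\cup A_V}).
\end{array}$$
For every $U$, including $\emptyset$, the $H_U$-cube $V\mapsto X_{U\cup A_V}$ is $K'$-cocartesian by Corollary 2(b). So both vertical maps are equivalences. The bottom map is an equivalence by Lemma 3, since each $A_V$ is nonempty. Hence the top map is an equivalence. ∎

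**Corollary 5.** *A $J'$-excisive functor is $J$-excisive in each of the following cases:*

(a) *there is a $G$-map $\alpha\colon J'\to J$ that is injective on orbits;*

(b) $|J'/G|<|J/G|$.

Part (a) recovers [Do, 2.14–2.16].

*Proof.* (a) Put $\alpha(+)=+$ and $A_v=\{\alpha(v)\}$, so that $S'=\alpha^{-1}(S)$. Let $S\subsetneq o_+$. If no orbit maps to $o$, then $S'\subseteq\{+\}$. Otherwise exactly one orbit $o'$ maps onto $o$, and $S'\subsetneq o'_+$. So $(*)$ holds.

(b) Choose an injection from the orbits of $J'_+$ to the orbits of $J$. Let $A_v$ be the whole orbit of $J$ assigned to the orbit of $v$. Each $S\in K$ meets at most one orbit of $J$. So $S'$ is empty or a single orbit of $J'_+$, and therefore lies in $K'$. ∎

By (a) and Theorem A, the tower maps and the maps $f_n\colon P_{J_n}F\to P_{J'_n}F$ exist, and are unique under $F$ in the homotopy category. The following argument applies to any commuting choice of them.

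*Proof of Theorem B.* Fix $n$ and write $R=P_{J_{n+1}}$. By naturality of $p$, the map of arrows $f_{n+2}\to f_n$ factors in the homotopy category as
$$f_{n+2}\longrightarrow Rf_{n+2}\longrightarrow Rf_n\xleftarrow{\ \simeq\ }f_n.$$
The last map is an equivalence because the source and target of $f_n$ are $J_{n+1}$-excisive, by Corollary 5(b).

By the same corollary, every $J_{n+1}$-excisive functor $E$ is both $J_{n+2}$-excisive and $J'_{n+2}$-excisive. By Theorem A, $f_{n+2}$ then induces a bijection on $[-,E]$, both sides being $[F,E]$. By Theorem A again and the Yoneda lemma, $Rf_{n+2}$ is an equivalence.

Now apply the dual of (F4) to the subtower with even indices. For the last assertion of the theorem, use the projections $J_n\to J_n/G$. ∎

Dotto's convergence criterion [Do, Corollary 2.40] follows as in his paper. Suppose $F\colon\mathrm{Top}_*\to\mathrm{Top}_*^G$ commutes with fixed points, so that $F(X^H)^H\cong F(X)^H$. Suppose also that each $F^H\colon Y\mapsto F(Y)^H$ is $\rho_H$-analytic and that each $X^H$ is $\rho_H$-connected. Fixed points commute with the joins, limits and telescopes defining the ordinary $P_n$, so
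$$(P_nF(X))^H\simeq P_n(F^H)(X^H).$$
The tower of a $\rho$-analytic functor converges on $\rho$-connected spaces [Go, Theorem 1.13]. By Theorem B, $F(X)\to\operatorname{holim}_nP_{J_n}F(X)$ is therefore a $G$-equivalence for every strictly increasing sequence $J_\bullet$.

## Appendix: the choice of replacements

For the formulas defining $TF$ and $PF$ to give homotopy functors $\mathcal C\to\mathcal D^G$ on the nose, the replacements in them must be compatible with all subgroup actions. This concerns the definition, whichever proof is used. Here is one choice.

Given a map $f\colon x\to y$ in $\mathcal C$, give it the trivial $G$-action and run the small object argument as follows. For every $N\le G$ and every generating cofibration $j$ of $\mathcal C^N$, attach
$$G\otimes_N\big(\operatorname{Sq}(j,f)\otimes j\big).$$
Here $\operatorname{Sq}(j,f)$ is the $N$-set of all commutative squares from $j$ to $f$, equivariant or not. Transfinite iteration gives a functorial factorization $x\to m(f)\to y$ in $\mathcal C^G$.

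Suppose $f$ is also a map of $H$-objects, and give $m(f)$ the diagonal $H$-action. Each attached map is then a coproduct of maps induced from restrictions of conjugates of $j$. By the axioms of a $G$-model category, it is a cofibration in $\mathcal C^H$. The cells with $N=H$ solve all $H$-equivariant lifting problems. So the factorization is a cofibration followed by a trivial fibration in $\mathcal C^H$. Generating trivial cofibrations give the other factorization.

To form $LX$, keep $X_\emptyset$, replace each other $X_S$ by $m(X_\emptyset\to X_S)$, and apply the Bousfield–Kan formula. Then $(LX)_\emptyset=X_\emptyset$. Using the factorizations in $\mathcal D$, replace $F$ by an equivalent functor with fibrant-cofibrant values. Use the Bousfield–Kan formula for limits, and form $PF$ by replacing the transitions with cofibrations and taking the colimit. With these choices $t$, $\varepsilon$ and $\theta$ are strictly natural, and (2) commutes strictly.

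## References

- **[ABFJ]** M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left exact monoidal localizations from tidy maps*, arXiv:2606.04263.
- **[Do]** E. Dotto, *Higher equivariant excision*, Adv. Math. 309 (2017), 1–96. Numbering follows arXiv:1507.01909.
- **[DM]** E. Dotto, K. Moi, *Homotopy theory of $G$-diagrams and equivariant excision*, Algebr. Geom. Topol. 16 (2016), 325–395. Numbering as cited in [Do].
- **[Go]** T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003), 645–711.
- **[HL]** K. Hilman, S. Linskens, *Parametrised functor calculus: excision, spheres, and semiadditivity*, arXiv:2410.22327.
- **[Ke]** G. M. Kelly, *A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on*, Bull. Austral. Math. Soc. 22 (1980), 1–83.
- **[Re]** C. Rezk, *A streamlined proof of Goodwillie's $n$-excisive approximation*, arXiv:0812.1324.
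- **[St]** R. Stoll, *Functor calculus via non-cubes*, arXiv:2205.15880.
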